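# Optimal Schatten regularity of covariance operators on bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be an integral operator with a positive semidefinite Hölder kernel on a bounded Lipschitz domain, and let $\Lambda$ be an elliptic operator. Kovács, Lang and Petersson gave sufficient conditions for $\Lambda^{r/2}Q\Lambda^{s/2}$ to be Hilbert–Schmidt or of trace class. We determine the exact worst-case order of its singular values, and hence the exact range of Schatten exponents. The decay law changes when $\max(r,s)$ passes half the smoothness of the kernel, with a factor $\sqrt{\log n}$ at the transition. For stationary kernels we give a necessary and sufficient condition. We also find the exact worst-case weak order of the spectral Galerkin method for the stochastic heat equation with Hölder covariance.

## 1. Introduction

### 1.1 Setting

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain. Let $\Lambda$ be the operator on $L^2(D)$ defined by the form
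$$\mathfrak a(u,v)=\int_D \mathbf a\nabla u\cdot\nabla v+cuv,\qquad u,v\in V.$$
The matrix $\mathbf a$ is symmetric, Lipschitz and uniformly positive definite, and $0\le c\in L^\infty(D)$. We consider two cases.

- **Dirichlet:** $V=H_0^1(D)$, $Bu=u|_{\partial D}$ and $\theta=1/2$.
- **Neumann:** $V=H^1(D)$, $c\ge c_0>0$, $Bu=\mathbf n\cdot\mathbf a\nabla u|_{\partial D}$ and $\theta=3/2$.

Let $(\lambda_i,e_i)$ be the eigenpairs of $\Lambda$, and let $\dot H^t$ have the norm $\|\Lambda^{t/2}u\|$. Write $E_\tau$ for the spectral projection onto the eigenvalues $\lambda_i\le\tau^2$.

A *covariance kernel* is a continuous, symmetric, positive semidefinite function $q:\bar D\times\bar D\to\mathbb R$. With $Q$ its integral operator, put
$$T_{r,s}=T_{r,s}(q)=\Lambda^{r/2}Q\Lambda^{s/2},$$
understood through its matrix in the basis $(e_i)$. We write $\sigma_n(T)$ for singular values, $S_p$ for Schatten classes, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

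### 1.2 Known results

Kovács, Lang and Petersson [KLP] work on convex domains. For $r,s\in[0,2]$, under suitable boundary conditions on $q$ and with exceptions at $1/2$ and $3/2$, they prove the following.

1. If the functions $q(\cdot,y)$ are uniformly Hölder of order $\gamma$, then $T_{r,s}\in S_2$ for $r+s<\gamma$ (their Theorems 3.4 and 3.6).
2. Hölder conditions on mixed derivatives, of total order $2\rho$, give $T_{r,r}\in S_1$ for $r<\rho$ (Theorems 3.1 and 3.3).
3. If $q$ is stationary with spectral density $O(\langle\xi\rangle^{-\kappa})$, $\kappa>d$, then $T_{r,s}\in S_p$ for $p\ge1$, $r,s<\theta$ and $r+s<\kappa-d/p$ (Theorem 4.2).

Later work extends the diagonal trace condition to multiplicative noise [LP] and treats trace and Hilbert–Schmidt conditions in Sobolev spaces of integer order [H, Ra].

For $r=s=0$, the optimal decay $\sigma_n(Q)=O(n^{-1-\gamma/d})$ is classical; see Reade [Re], Kühn [K] and Cobos–Kühn [CK]. For kernels without positivity, see [BS]. For stationary kernels with $d=1$ and $r=s=0$, Schatten membership was characterized by Rochberg [Ro] and Peller [P]. I know of no earlier determination of the optimal class for Hölder covariance kernels and general $(r,s)$.

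### 1.3 New results

One family of classes covers both 1 and 2. Fix
$$\beta>0,\qquad 0\le\delta\le\beta,\qquad \rho=\tfrac12(\beta+\delta),$$
and an integer $m>\max(\beta,2)$. For $0\le\gamma<m$, let $\Gamma_\gamma$ consist of the functionals
$$f\mapsto f(x),\qquad f\mapsto |h|^{-\gamma}\nabla_h^mf(x)\qquad(x,h\in\mathbb R^d,\ h\ne0),$$
where $\nabla_h^m$ is the $m$-th difference. Let $\mathcal C^\gamma$ be the space of continuous $f$ with $\sup_{\phi\in\Gamma_\gamma}|\phi f|<\infty$. Thus $\mathcal C^0$ is the space of bounded continuous functions. For $\gamma>0$, $\mathcal C^\gamma$ is the Hölder–Zygmund space. It is the usual Hölder space for nonintegral $\gamma$, and it contains $C^{\gamma-1,1}$ for integral $\gamma$. Spaces on $\bar D$ are defined by restriction.

Let $\mathcal K^{\beta,\delta}$ be the class of covariance kernels that have a continuous extension $g$ to $\mathbb R^d\times\mathbb R^d$ with
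$$\|g\|_{\beta,\delta}:=\sup_{\phi\in\Gamma_\beta,\ \phi'\in\Gamma_\delta}|\phi_x\phi'_y\,g|<\infty .$$
Let $\|q\|_{\beta,\delta}$ be the infimum over extensions, which need not be positive semidefinite. As checked in §2:

- $q\in\mathcal K^{\gamma,0}$ if the functions $q(\cdot,y)$ are bounded in $\mathcal C^\gamma(\bar D)$. This covers hypothesis 1.
- $q\in\mathcal K^{\rho,\rho}$ if its reproducing kernel Hilbert space embeds in $\mathcal C^\rho(\bar D)$. The increment bounds in the proof of [KLP, Theorem 3.1] show that this covers hypothesis 2.

Call $(r,s)\in[-2,2]^2$ *admissible* if $r<\beta$, $s<\beta$ and $r+s<2\rho$. For such pairs define
$$\boxed{\ \alpha(r,s)=1+\frac{2\rho-r-s}{d}-\frac{(\max(r,s)-\rho)_+}{\beta-\delta}\ }$$
with the last term equal to zero if $\beta=\delta$. Put
$$\omega_n(r,s)=n^{-\alpha(r,s)}\times\begin{cases}\sqrt{\log 2n},&\max(r,s)=\rho,\\ 1,&\text{otherwise.}\end{cases}$$
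Only when $\max(r,s)\ge\theta$ do we impose the boundary condition of [KLP]:
$$Bq(\cdot,y)=0\quad\text{for all }y\in\bar D.\tag{BC}$$
Kernels compactly supported in $D\times D$ always satisfy it.

**Theorem 1.** Let $r,s\in[-2,2]$.

(i) If $(r,s)$ is admissible, then
$$\sup_q\ \sigma_n(T_{r,s}(q))\asymp\omega_n(r,s)\qquad(n\ge1).$$
The supremum is over $q\in\mathcal K^{\beta,\delta}$ with $\|q\|_{\beta,\delta}\le1$, subject to (BC) if $\max(r,s)\ge\theta$.

(ii) There is one kernel $q_*\in\mathcal K^{\beta,\delta}$, compactly supported in $D\times D$, such that $\sigma_n(T_{r,s}(q_*))\gtrsim n^{-\alpha(r,s)}$ for every admissible pair.

(iii) If $(r,s)$ is not admissible, then $T_{r,s}(q)$ fails to be a compact operator for some $q\in\mathcal K^{\beta,\delta}$ compactly supported in $D\times D$.

Consequently, for $0<p<\infty$, $T_{r,s}\in S_p$ for every kernel in the class **if and only if** $(r,s)$ is admissible and $p\,\alpha(r,s)>1$.

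We always have $\alpha(r,s)>1/2$ and $\alpha(r,r)>1$. Theorem 1 therefore strictly improves conclusions 1 and 2 at every point of the ranges stated above. It also removes convexity and the exceptional values, and allows negative powers.

For example, in $\mathcal K^{\gamma,0}$ the one-sided condition $\Lambda^{r/2}Q\in S_1$, used in weak error analysis [KLL], holds throughout the class exactly when
$$r<r_*:=\gamma\,\frac{2\gamma+d}{2\gamma+2d}.\tag{1}$$
For $d=\gamma=1$ this is $r<3/4$. Results 1 and 2, combined with Hölder's inequality for Schatten norms, give $r<1/2$.

Interpolation between results 1 and 2 suggests the exponent $\alpha$, up to an $\varepsilon$ loss. The main new ingredient is the construction in §4, which shows that the last term of $\alpha$ and the logarithm are unavoidable.

For stationary kernels there is a criterion for each individual kernel.

**Theorem 2.** Let $q(x,y)=\int e^{i\xi\cdot(x-y)}\mu(d\xi)$, with $\mu$ a finite positive symmetric measure, and let $0\le r,s<\theta$. Put
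$$b_z=\langle z\rangle^{r+s}\,\mu\big(z+[0,1)^d\big),\qquad z\in\mathbb Z^d,$$
with decreasing rearrangement $(b_n^*)$.

(i) For $0<p<\infty$, $T_{r,s}\in S_p$ if and only if $b\in\ell^p$.

(ii) For $a>0$, $\sigma_n(T_{r,s})=O(n^{-a})$ if and only if $b_n^*=O(n^{-a})$. If $b_n^*\asymp n^{-a}$, then $\sigma_n(T_{r,s})\asymp n^{-a}$.

In particular, the condition in result 3 is also necessary for Matérn kernels.

Finally, let $dX+\Lambda X\,dt=dW$ with $X(0)=0$, where $W$ is a $Q$-Wiener process. The spectral Galerkin approximation is $E_\tau X$. Define its weak error by
$$\mathcal W(\tau)=\sup\big\{|\mathbb E\varphi(X(1))-\mathbb E\varphi(E_\tau X(1))|:\ \varphi\in C^2(L^2(D)),\ \sup\|\varphi''\|\le1\big\}.$$

**Theorem 3.** Let $0<\gamma\le2$ and $q\in\mathcal K^{\gamma,0}$, and assume (BC) if $r_*>\theta$. Then $\mathcal W(\tau)=O(\tau^{-2-r})$ as $\tau\to\infty$ for every $r<r_*$. For $q=q_*$ this fails for every $r>r_*$.

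The mean-square error is at most $\tau^{-2-2t}\operatorname{tr}T_{t,t}$ for $0\le t<\gamma/2$, so every strong order below $1+\gamma/2$ holds. Since $r_*<\gamma$, the weak order for $q_*$ is strictly less than twice the strong order.

**Scope.** For integral smoothness, [KLP] also proves closed endpoint statements, such as $T_{r,s}\in S_2$ on the line $r+s=\gamma$ for $C^{\gamma-1,1}$ kernels. These use more than Zygmund regularity, and the optimal class at those endpoints is not determined here. For admissible pairs, $\alpha$ remains optimal in $C^{\gamma-1,1}$ (§4.4).

## 2. Preliminaries

We use the standard inequalities
$$\sigma_{2n-1}(S+T)\le\sigma_n(S)+\sigma_n(T),\quad \sigma_{2n-1}(ST)\le\sigma_n(S)\sigma_n(T),\quad \sigma_n(T)\le n^{-1/p}\|T\|_{S_p}.$$
Since $\omega_{Cn}\asymp\omega_n$, constant factors in the index are harmless.

### 2.1 Extension to a torus

Place $\bar D$ inside the open fundamental cube of a torus $\mathbb T$, and let $R$ denote restriction to $D$. Stein's extension operator [S, Ch. VI, Theorem 5], cut off and periodized, gives a linear extension operator $\mathcal E$ that is bounded from $W^{k,p}(D)$ to $W^{k,p}(\mathbb T)$ for all integers $k\ge0$ and $1\le p\le\infty$.

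By density, $\mathcal E$ maps $C(\bar D)$ to $C(\mathbb T)$. Thus $\mathcal Ef(x)=\int f\,d\eta_x$ with uniformly bounded signed measures $\eta_x$. By real interpolation, $f\mapsto\mathcal E(f|_{\bar D})$ is bounded on every $\mathcal C^\gamma$. Define
$$\tilde q(x,y)=\mathcal E_x\mathcal E_yq=\iint q\,d\eta_x\,d\eta_y .$$
This is a symmetric positive semidefinite extension of $q$. It is continuous because $q$ is a uniform limit of finite sums of products.

The functionals in $\Gamma_\gamma$ are finite combinations of point evaluations, so they commute with operators in the other variable. Applying the bound for $\mathcal E$ in one variable at a time gives
$$\|\tilde q\|_{\beta,\delta}\lesssim\|q\|_{\beta,\delta}.$$

The same extension verifies the two criteria in §1.3. In the first, $\phi_x\mathcal E_xq$ is bounded on $\bar D$, uniformly in $\phi\in\Gamma_\gamma$. In the second, the functionals $\phi\circ\mathcal E$, $\phi\in\Gamma_\rho$, are uniformly bounded on the reproducing kernel Hilbert space, and $\phi_x\phi'_y\tilde q$ is the inner product of two of them.

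Let $P_j$, $j\ge0$, be the orthogonal projection of $L^2(\mathbb T)$ onto the frequencies $2^j\le\langle\xi\rangle<2^{j+1}$. Put $A=\sum_j2^jP_j$, so that $\|A^tu\|\asymp\|u\|_{H^t(\mathbb T)}$. The factorization $\Lambda^{-1/2}=RA^{-1}(A\mathcal E\Lambda^{-1/2})$ has a bounded last factor, and hence
$$\lambda_n^{-1/2}\lesssim n^{-1/d}.\tag{2}$$

### 2.2 Comparison of the Sobolev scales

For $t<\theta$ put $X_t=H^t(\mathbb T)$. For $t>\theta$ let $X_t$ be the closed subspace $\{u\in H^t(\mathbb T):Bu=0\}$.

**Lemma 4.** For $t\in[0,2]\setminus\{\theta\}$, the map $R:X_t\to\dot H^t$ is bounded.

*Proof.* For $t\le1$ we have $\dot H^t=[L^2(D),V]_t$. On a Lipschitz domain this space is $H^t(D)$ for $t<\theta$, and the kernel of the trace for $\theta<t\le1$. Moreover, multiplication by $1_D$ is bounded on $H^t(\mathbb T)$ for $0\le t<1/2$. For these facts see [Mc, Theorems 3.33, 3.40, B.8, B.9].

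Let $1<t\le2$ and $u\in X_t$. Then $Ru\in V$ and $\mathfrak a(u,e_i)=\lambda_i\langle Ru,e_i\rangle$. It therefore suffices to prove
$$|\mathfrak a(u,v)|\lesssim\|u\|_{H^t}\|v\|_{\dot H^{2-t}},\qquad v\in V.\tag{3}$$

In the Dirichlet case, (3) holds for all $u\in H^t(\mathbb T)$. This is clear for $t=1$, follows by integration by parts for $t=2$, and follows by interpolation in between.

In the Neumann case, extend $\mathbf a$ as a Lipschitz function and put $Y=\mathbf a\nabla u\in H^{t-1}(\mathbb T)$. By interpolation, $\|\mathcal Ev\|_{H^{2-t}}\lesssim\|v\|_{\dot H^{2-t}}$. If $t<3/2$, then (3) follows from
$$\Big|\int_DY\cdot\nabla v\Big|\lesssim\|1_DY\|_{H^{t-1}}\|\nabla\mathcal Ev\|_{H^{1-t}}.$$
If $t>3/2$, use Green's formula
$$\int_DY\cdot\nabla v=-\langle\operatorname{div}Y,1_D\mathcal Ev\rangle_{H^{t-2},H^{2-t}}+\int_{\partial D}(Bu)v .$$
It holds for smooth $u$ and extends to $H^t(\mathbb T)$ by density. The boundary term vanishes on $X_t$, which gives (3). ∎

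Conversely, for fixed $\chi\in C_c^\infty(D)$,
$$\|\chi v\|_{H^t(\mathbb R^d)}\lesssim\|v\|_{\dot H^t},\qquad0\le t\le2.\tag{4}$$
For $t=2$ this is interior elliptic regularity [GT, Theorem 8.8]. The other cases follow by interpolation with $t=0$.

## 3. The upper bound in Theorem 1

Assume that $\|q\|_{\beta,\delta}\le1$ and that $(r,s)$ is admissible. Until Step 4, assume $r,s\ge0$.

### Step 1. The estimate on the torus

Write $\tilde q(x,y)=\langle\Phi(x),\Phi(y)\rangle_{\mathcal H}$, where $\mathcal H$ is the reproducing kernel Hilbert space of $\tilde q$. Its integral operator is $\tilde Q=FF^*$, where $Fh=\langle\Phi(\cdot),h\rangle$.

Let $(\Delta_j)_{j\ge0}$ be smooth Littlewood–Paley operators with nonnegative even symbols. Applying $\|\Delta_jf\|_\infty\lesssim2^{-j\gamma}\|f\|_{\mathcal C^\gamma}$ in each variable gives
$$\|\Delta_j^x\Delta_k^y\tilde q\|_\infty\lesssim2^{-j\beta-k\delta}.$$
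Taking $j=k$ and $x=y$, we get
$$\sup_x\|\Delta_j\Phi(x)\|_{\mathcal H}\lesssim2^{-j\rho}.\tag{5}$$
Since $P_j=P_j\sum_{|i-j|\le2}\Delta_i$, it follows that
$$\|P_jF\|_{S_2}\lesssim2^{-j\rho},\qquad\|P_j\tilde QP_k\|_{S_2}\lesssim2^{-j\beta-k\delta}.\tag{6}$$

Put $\tilde T_{jk}=2^{jr+ks}P_j\tilde QP_k$ and $\eta=2\rho-r-s>0$. Then
$$\|\tilde T_{jk}\|_{S_1}\lesssim2^{j(r-\rho)+k(s-\rho)},\qquad\|\tilde T_{jk}\|_{S_2}\lesssim2^{-(j-k)(\beta-r)}2^{-k\eta}.\tag{7}$$
Use the second bound for $j\ge k$ and its symmetric counterpart for $j<k$. This shows that $\tilde T=A^r\tilde QA^s=\sum_{j,k}\tilde T_{jk}$ has $S_2$ norm $O(1)$.

We claim that
$$\sigma_n(\tilde T)\lesssim\omega_n(r,s).\tag{8}$$
By symmetry assume $s\le r$, so that $s<\rho$. Choose $k_0\ge0$ with $2^{k_0d}\asymp n$. The blocks with $\min(j,k)<k_0$ form an operator of rank $O(n)$, which we discard.

If $r<\rho$, the remaining blocks have total trace norm $O(2^{-k_0\eta})$. Hence $\sigma_{Cn}(\tilde T)\lesssim n^{-1-\eta/d}$, as claimed.

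If $r\ge\rho$, then $\beta>\delta$. Choose an integer $\ell\ge0$ with $2^{\ell(\beta-\delta)}\asymp n$. Let $U$ be the sum of the remaining blocks with $j\le k+\ell$, and $U'$ the sum of those with $j>k+\ell$. By (7),
$$\|U'\|_{S_2}\lesssim2^{-\ell(\beta-r)}2^{-k_0\eta}\asymp n^{-1/2}\,2^{\ell(r-\rho)}2^{-k_0\eta}.$$
For $r>\rho$, (7) also gives $\|U\|_{S_1}\lesssim2^{\ell(r-\rho)}2^{-k_0\eta}$. For $r=\rho$, use (6) and the orthogonality of the $P_j$:
$$\|U\|_{S_1}\le\sum_{k\ge k_0}\Big\|\sum_{j=k_0}^{k+\ell}2^{j\rho}P_jF\Big\|_{S_2}\|2^{ks}P_kF\|_{S_2}\lesssim\sum_{k\ge k_0}\sqrt{k-k_0+\ell+1}\;2^{-k\eta}\lesssim\sqrt{\ell+1}\;2^{-k_0\eta}.$$
In both cases,
$$\sigma_{Cn}(\tilde T)\le n^{-1}\|U\|_{S_1}+n^{-1/2}\|U'\|_{S_2}\lesssim\omega_n(r,s).$$
This proves (8).

### Step 2. Transfer to $D$ when $r,s\ne\theta$

Let $t\in\{r,s\}$. The map $y\mapsto\mathcal E(q(\cdot,y))$ is continuous in the supremum norm and bounded in $\mathcal C^\beta$. Since $t<\beta$, it is continuous into $H^t(\mathbb T)$. Its values lie in $X_t$, by (BC) when $t>\theta$. Integrating, we find that every $\tilde q(\cdot,y)$, and then every $\tilde Qf$, lies in $X_t$.

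Let $\pi_t$ be the orthogonal projection of $L^2(\mathbb T)$ onto $A^tX_t$. The preceding observation gives $\tilde T=\pi_r\tilde T\pi_s$. By Lemma 4, the operator $G_t=\Lambda^{t/2}RA^{-t}\pi_t$ is bounded. Since $Q=R\tilde QR^*$, comparison of matrix entries gives
$$T_{r,s}=G_r\tilde TG_s^* .$$
The upper bound now follows from (8).

### Step 3. The exceptional exponent

The identity $\|T_{r,s}u\|^2=\langle T_{r-\varepsilon,s}u,T_{r+\varepsilon,s}u\rangle$ and the min–max principle give
$$\sigma_{2n-1}(T_{r,s})^2\le\sigma_n(T_{r-\varepsilon,s})\,\sigma_n(T_{r+\varepsilon,s}).$$
If $\theta\ne\rho$, then $\log\omega_n(r,s)$ is affine in $r$ near $\theta$. Taking $\varepsilon$ small proves the bound for $r=\theta\ne s$. Symmetry gives the case $s=\theta\ne r$, and a second application gives $r=s=\theta$.

Up to symmetry, the remaining case is $r=\theta=\rho>s$. Put $F_D=RF$. We first show that
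$$\|(I-E_\tau)F_D\|_{S_2}=\|(I-E_\tau)\Phi\|_{L^2(D;\mathcal H)}\lesssim\tau^{-\theta},\qquad\tau=2^j,\ j\ge0.\tag{9}$$
Here operators act on $\Phi$ coordinatewise. Let $\Phi_0=\sum_{i\le j}\Delta_i\Phi$. The numbers $\theta\pm\frac12$ are integers, and (5) and Bernstein's inequality give
$$\|\Phi-\Phi_0\|_\infty\lesssim\tau^{-\theta},\qquad\|\Phi_0\|_{C^{\theta-1/2}}\lesssim1,\qquad\|\Phi_0\|_{C^{\theta+1/2}}\lesssim\tau^{1/2}.$$

*Dirichlet case.* Put $\chi=\min(1,\tau\operatorname{dist}(\cdot,\partial D))$. The subset of $D$ where $\chi<1$ has measure $O(\tau^{-1})$. Thus
$$\|(1-\chi)\Phi_0\|_{L^2(D)}\lesssim\tau^{-1/2},\qquad\|\chi\Phi_0\|_{H_0^1(D)}\lesssim\tau^{1/2}.$$
Since $\|(I-E_\tau)v\|\lesssim\tau^{-1}\|v\|_{H^1}$ for $v\in V$, (9) follows.

*Neumann case.* For a smooth scalar function $u$, put $g=(I-E_\tau)u$ and $v=\Lambda^{-1}g$. Then $\|v\|\le\tau^{-2}\|g\|$ and $\|v\|_{H^1}\lesssim\tau^{-1}\|g\|$. The multiplicative trace inequality gives
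$$\|v\|_{L^2(\partial D)}\lesssim\|v\|^{1/2}\|v\|_{H^1}^{1/2}\lesssim\tau^{-3/2}\|g\|.$$
Integrating by parts in $\|g\|^2=\mathfrak a(u,v)$, we obtain
$$\|g\|\lesssim\tau^{-2}\|u\|_{H^2(D)}+\tau^{-3/2}\|\nabla u\|_{L^2(\partial D)}.$$
Apply this to the coordinates of $\Phi_0$ and sum the squares. This gives (9).

Summing (9) dyadically yields $\|\Lambda^{\theta/2}E_\tau F_D\|_{S_2}^2\lesssim\log2\tau$ for $\tau\ge1$. By Step 2,
$$\sigma_n(\Lambda^{s/2}F_D)=\sigma_n(T_{s,s})^{1/2}\lesssim n^{-1/2-(\rho-s)/d},$$
and $\|T_{\theta+\varepsilon,s}\|\lesssim1$ for a small fixed $\varepsilon>0$. Now write
$$T_{\theta,s}=(\Lambda^{\theta/2}E_\tau F_D)(\Lambda^{s/2}F_D)^*+(I-E_\tau)\Lambda^{-\varepsilon/2}T_{\theta+\varepsilon,s}.$$
It follows that
$$\sigma_{2n-1}(T_{\theta,s})\lesssim\sqrt{\log2\tau}\;n^{-1-(\rho-s)/d}+\tau^{-\varepsilon}.$$
Taking $\tau$ to be a sufficiently large fixed power of $n$ gives the required bound.

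### Step 4. Negative exponents

The pair $(r_+,s_+)$ is admissible, and
$$T_{r,s}=\Lambda^{(r-r_+)/2}\,T_{r_+,s_+}\,\Lambda^{(s-s_+)/2}.$$
By (2), the outer factors contribute $n^{(r-r_++s-s_+)/d}$. This equals $\omega_n(r,s)/\omega_n(r_+,s_+)$, and the upper bound is proved. ∎

## 4. Extremal kernels

We copy the same $N$-dimensional feature space to several spatial scales, using a different orthonormal basis at each scale. Vectors from different bases have inner products $O(N^{-1/2})$. The interaction between two scales is then pointwise small, although it is given by an orthogonal matrix.

### 4.1 Wavelets

Take a real orthonormal wavelet $\psi\in C_c^m(\mathbb R^d)$ and write $\psi_{j\nu}=\psi(2^j\cdot-\nu)$. The functions $2^{jd/2}\psi_{j\nu}$ are orthonormal. Their analysis and synthesis maps, over levels $j\ge0$, are bounded between $H^2(\mathbb R^d)$ and $\ell^2_2$, where $\|c\|_{\ell_t^2}^2=\sum2^{2jt}|c_{j\nu}|^2$ [Me].

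Fix a closed cube in $D$. For all large $j$, choose a set $I_j$ with $\#I_j\asymp2^{jd}$ such that the $\psi_{j\nu}$, $\nu\in I_j$, have disjoint supports in this cube. All sums below use only these indices.

**Lemma 5.**

(a) For $|t|\le2$,
$$\Big\|\sum c_{j\nu}\psi_{j\nu}\Big\|_{\dot H^t}^2\asymp\sum2^{2jt-jd}|c_{j\nu}|^2 .$$
The $L^2$-orthogonal projection $\Pi_J$ onto the levels $j\in J$ is bounded on $\dot H^t$, uniformly in $J$.

(b) If $|c_{j\nu}|\le2^{-j\beta}$, then $\|\sum c_{j\nu}\psi_{j\nu}\|_{\mathcal C^\beta}\lesssim1$.

(c) If $|c_{j\nu,j'\nu'}|\le\epsilon_{jj'}2^{-j\beta-j'\delta}$ and $\sup_j\sum_{j'}\epsilon_{jj'}\lesssim1$, then
$$\Big\|\sum c_{j\nu,j'\nu'}\,\psi_{j\nu}(x)\psi_{j'\nu'}(y)\Big\|_{\beta,\delta}\lesssim1 .$$

*Proof.* (a) Let $Sc=\sum c_{j\nu}2^{jd/2}\psi_{j\nu}$, so that $S^*S=I$. The maps $S:\ell_t^2\to\dot H^t$ and $S^*:\dot H^t\to\ell_t^2$ are bounded for $t=0$. For $t=2$, the first is bounded because $\|\Lambda f\|\lesssim\|f\|_{H^2}$ for $f$ supported in the cube, and the second is bounded by (4). Interpolation and duality extend both bounds to $|t|\le2$. Both assertions follow.

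(b) If $f=\sum_\nu c_\nu\psi_{j\nu}$ has one level and $|c_\nu|\le1$, disjointness of supports gives
$$\|f\|_\infty\lesssim1,\qquad\|\nabla_h^mf\|_\infty\lesssim\min(1,2^j|h|)^m.\tag{10}$$
Now use $\sum_j2^{-j\beta}\min(1,2^j|h|)^m\lesssim|h|^\beta$.

(c) The series converges uniformly. The function $f$ in (10) satisfies $\|f\|_{\mathcal C^\delta}\lesssim2^{j\delta}$, also when $\delta=0$. Applying $\phi'\in\Gamma_\delta$ in $y$ therefore leaves a series in $x$ with coefficients $O(2^{-j\beta})$. Apply (b). ∎

### 4.2 The basic block

For each large even $k$, use Bertrand's postulate to choose an odd prime $M$ such that
$$N=N_k:=2M\asymp2^{kd},\qquad N\le\#I_j\quad\text{for all }j\ge k .$$
If $\beta=\delta$, put $\ell=\ell_k=0$. Otherwise put
$$\ell=\ell_k=2\Big\lfloor\frac{kd}{2(\beta-\delta)}\Big\rfloor+1,\qquad\text{so that}\quad2^{\ell(\beta-\delta)}\asymp N .$$
For large $k$ we have $\ell<M$.

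We use the standard mutually unbiased bases [WF]. For $a,b\in\mathbb Z/M\mathbb Z$, let
$$v_{a,b}=M^{-1/2}\big(e^{2\pi i(ax^2+bx)/M}\big)_{x\in\mathbb Z/M\mathbb Z}.$$
For fixed $a$, these vectors form an orthonormal basis of $\mathbb C^M$. For $a\ne a'$, the inner products are normalized quadratic Gauss sums, of modulus $M^{-1/2}$. The families $\{v_{a,b},iv_{a,b}\}_b$ are real orthonormal bases of $\mathbb C^M=\mathbb R^N$. We thus obtain orthonormal bases $(u_{j,i})_{i=1}^N$ of $\mathbb R^N$, for $k\le j\le k+\ell$, with
$$|u_{j,i}\cdot u_{j',i'}|\le M^{-1/2}\qquad(j\ne j').\tag{11}$$

In each $I_j$ choose $N$ disjoint groups of size $\lfloor\#I_j/N\rfloor\asymp2^{jd}/N$. Let $f_{j,i}$ be the sum of the $\psi_{j\nu}$ in the $i$-th group. For nonempty $J\subset\{k,\dots,k+\ell\}$ define
$$\Psi(x)=\sum_{j\in J}2^{-j\rho}\sum_{i=1}^Nf_{j,i}(x)\,u_{j,i},\qquad q_{k,J}(x,y)=\Psi(x)\cdot\Psi(y).$$
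This is a covariance kernel, compactly supported in $D\times D$.

**Smoothness.** Note that $2^{-(j+j')\rho}=2^{-j\beta-j'\delta}\,2^{(j-j')(\beta-\delta)/2}$. By (11), the coefficients of $q_{k,J}$ satisfy the bound in Lemma 5(c) with
$$\epsilon_{jj}=1,\qquad\epsilon_{jj'}=M^{-1/2}\,2^{(j-j')(\beta-\delta)/2}\quad(j\ne j'),$$
for $j,j'\in J$, and $\epsilon_{jj'}=0$ otherwise. The row sums are at most $1+CM^{-1/2}2^{\ell(\beta-\delta)/2}\lesssim1$. Hence
$$\|q_{k,J}\|_{\beta,\delta}\lesssim1\quad\text{uniformly in }k\text{ and }J.\tag{12}$$

**Singular values.** Define $Z_t:\mathbb R^N\to L^2(D)$ by $Z_tv=\Lambda^{t/2}(v\cdot\Psi)$. Lemma 5(a) and Parseval's identity in each basis give
$$\|Z_tv\|^2\asymp N^{-1}w_J(t)^2|v|^2,\qquad w_J(t)^2:=\sum_{j\in J}2^{2j(t-\rho)} .$$
Since $T_{r,s}(q_{k,J})=Z_rZ_s^*$, we conclude that
$$\sigma_N(T_{r,s}(q_{k,J}))\asymp N^{-1}w_J(r)\,w_J(s).\tag{13}$$

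### 4.3 Completion of the proof of Theorem 1

**(i)** Take $J=\{k,\dots,k+\ell\}$. For $t<\beta$,
$$w_J(t)\asymp\begin{cases}N^{(t-\rho)/d},&t<\rho,\\ \sqrt{\log N},&t=\rho,\\ N^{(t-\rho)/d+(t-\rho)/(\beta-\delta)},&t>\rho.\end{cases}$$
At most one of $r,s$ is at least $\rho$. Thus (13) is comparable to $\omega_N(r,s)$. Given $n$, choose $k$ with $n\le N_k\lesssim n$, and normalize the kernel using (12). This proves the lower bound.

**(ii)** Take $J_k=\{k,k+\ell_k\}$. The estimates for $w_J$ remain valid, except that now $w_{J_k}(\rho)\asymp1$. Hence
$$\sigma_{N_k}(T_{r,s}(q_{k,J_k}))\asymp N_k^{-\alpha(r,s)}.$$
The sets $J_k$ are pairwise disjoint. This is clear if $\beta=\delta$. Otherwise $k$ is even, while $k+\ell_k$ is odd and strictly increasing in $k$. Lemma 5(c) therefore applies to
$$q_*=\sum_kq_{k,J_k}$$
and gives $q_*\in\mathcal K^{\beta,\delta}$.

Compressing the integral operator of $q_*$ by $\Pi_{J_k}$ gives that of $q_{k,J_k}$. Consequently,
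$$T_{r,s}(q_{k,J_k})=(\Lambda^{r/2}\Pi_{J_k}\Lambda^{-r/2})\;T_{r,s}(q_*)\;(\Lambda^{s/2}\Pi_{J_k}\Lambda^{-s/2})^* .$$
The outer factors are uniformly bounded by Lemma 5(a). Thus $\sigma_{N_k}(T_{r,s}(q_*))\gtrsim N_k^{-\alpha(r,s)}$, and monotonicity gives the bound for all $n$.

**(iii)** Put $f_j=\sum_{\nu\in I_j}\psi_{j\nu}$, so that $\|f_j\|\asymp1$.

Suppose that $r\ge\beta$; the case $s\ge\beta$ is symmetric. By Lemma 5, $f=\sum_j2^{-j\beta}f_j$ lies in $\mathcal C^\beta\subset\mathcal C^\delta$ but not in $\dot H^r$. The kernel $f(x)f(y)$ belongs to $\mathcal K^{\beta,\delta}$, and the nonzero columns of its matrix $T_{r,s}$ are not square summable.

Suppose that $r+s\ge2\rho$. By Lemma 5(c), the kernel $q=\sum_j2^{-2j\rho}f_j(x)f_j(y)$ belongs to $\mathcal K^{\beta,\delta}$. By Lemma 5(a), the vectors $v_j^t=2^{jt}\Lambda^{-t/2}f_j$ form a Riesz sequence, so they tend weakly to zero. If $T_{r,s}$ is bounded, then
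$$\langle T_{r,s}v_j^s,v_j^r\rangle=2^{j(r+s-2\rho)}\|f_j\|^4\gtrsim1 .$$
Thus it is not compact. ∎

### 4.4 Classical integral smoothness

Let $\delta=0$ and $\beta=\gamma\in\mathbb N$. As a function of $x$, $q_{k,J_k}(x,y)$ has just two levels, with coefficients $O(2^{-j\gamma})$. Its $x$-derivatives of order at most $\gamma$ are therefore bounded uniformly in $k$ and $y$. So $\sum_kk^{-2}q_{k,J_k}$ has continuous $x$-derivatives up to order $\gamma$. The proof of (ii) gives
$$\sigma_n(T_{r,s})\gtrsim n^{-\alpha(r,s)}(\log2n)^{-2}$$
for this kernel. Hence $\alpha$ cannot be increased for $C^\gamma$ or $C^{\gamma-1,1}$ kernels either.

## 5. Proof of Theorem 2

We complexify all spaces and write $C_z=z+[0,1)^d$.

**Upper bounds.** Assume $b_n^*\to0$. For $0\le t<\theta$ and a multi-index $\nu$, define
$$U_{t,\nu}:\ell^2(\mathbb Z^d)\to L^2(D),\qquad U_{t,\nu}c=\Lambda^{t/2}\Big(x^\nu\sum_zc_z\langle z\rangle^{-t}e^{iz\cdot x}\Big).$$
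The Fourier series has $H^t(D)$ norm $O(\|c\|)$, and $\|x^\nu\|_{C^2(\bar D)}\le C^{1+|\nu|}$. By Lemma 4, $\|U_{t,\nu}\|\le C^{1+|\nu|}$.

On each $C_z$, expand $e^{i(\xi-z)\cdot x}$ and $e^{-i(\xi-z)\cdot y}$ in power series. This gives
$$T_{r,s}=\sum_{\iota=(\nu,\nu')}T_\iota,\qquad T_\iota=\frac{i^{|\nu|-|\nu'|}}{\nu!\,\nu'!}\,U_{r,\nu}M_\iota U_{s,\nu'}^*,$$
where $M_\iota$ is diagonal with entries
$$\langle z\rangle^{r+s}\int_{C_z}(\xi-z)^{\nu+\nu'}d\mu\in[0,b_z].$$
Thus $\sigma_n(T_\iota)\le\epsilon_\iota b_n^*$, where $\epsilon_\iota=C^{2+|\nu|+|\nu'|}/(\nu!\,\nu'!)$. Every positive power of $\epsilon_\iota$ is summable.

Put $C_0=\sum_\iota\epsilon_\iota^{1/2}$. Truncating the singular value decomposition of each $T_\iota$ at height $\tau\epsilon_\iota^{1/2}/C_0$ makes a total error of norm at most $\tau$. Hence
$$\#\{n:\sigma_n(T_{r,s})>\tau\}\le\sum_\iota\#\{z:C_0\,\epsilon_\iota^{1/2}b_z>\tau\}.$$
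Integrating against $p\tau^{p-1}d\tau$ proves sufficiency in (i). If $b_n^*=O(n^{-a})$, the right side is $O(\tau^{-1/a})$, which proves sufficiency in (ii).

**Lower bounds.** Assume that $T_{r,s}$ is compact, and put $t=(r+s)/2$. The finite matrix $E_\tau T_{r,s}E_\tau$ is similar to the positive semidefinite matrix $E_\tau T_{t,t}E_\tau$. Apply Weyl's inequalities between eigenvalues and singular values, and let $\tau\to\infty$. We find that $T_{t,t}$ is compact and
$$\prod_{i\le n}\sigma_i(T_{t,t})\le\prod_{i\le n}\sigma_i(T_{r,s}),\qquad\|T_{t,t}\|_{S_p}\le\|T_{r,s}\|_{S_p}\quad(p>0).\tag{14}$$

We now use a sparse lattice, as in Luecking's method for Toeplitz operators [L]. Choose $0\le\chi\in C_c^\infty(D)$ with integral one. Take its support so small that it lies in a unit cube and $\hat\chi(\xi)=\int\chi e^{-i\xi\cdot x}dx$ has modulus at least $1/2$ on $[0,1]^d$. For a finite set $I$ in one coset of $L\mathbb Z^d$, put
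$$g=\chi\sum_{z\in I}c_z\langle z\rangle^te^{iz\cdot x}.$$
By (4), Parseval's identity and duality, $\|g\|_{\dot H^{-t}}\lesssim\|c\|$. For $z\in I$ and $\xi\in C_z$, rapid decay of $\hat\chi$ gives
$$\langle z\rangle^{-t}|\hat g(\xi)|\ge\tfrac12|c_z|-C\sum_{z'\in I\setminus\{z\}}\langle z-z'\rangle^{-d-1}|c_{z'}| .$$
By Young's inequality, the subtracted sequence has $\ell^2(I)$ norm at most $\|c\|/4$ once $L$ is a large enough fixed integer. Therefore
$$\langle Qg,g\rangle=\int|\hat g|^2d\mu\ge\tfrac1{16}\|c\|^2\min_{z\in I}b_z\gtrsim\|g\|_{\dot H^{-t}}^2\min_{z\in I}b_z .$$
Among any $L^dn$ lattice points, $n$ lie in one coset. The max–min principle now gives
$$b_{L^dn}^*\lesssim\sigma_n(T_{t,t}).\tag{15}$$
Together with (14), this proves necessity in (i). It also proves necessity in (ii), since $(n!)^{-a/n}\lesssim n^{-a}$.

Finally, suppose $b_n^*\asymp n^{-a}$. By (14), (15) and the upper bound already proved,
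$$(cn^{-a})^{2n}\le\prod_{i\le2n}\sigma_i(T_{r,s})\le(Cn^{-a})^n\,\sigma_n(T_{r,s})^n .$$
Hence $\sigma_n(T_{r,s})\gtrsim n^{-a}$. ∎

**Remark.** Suppose $q(x,y)=q_0(x-y)$ with $q_0\in\mathcal C^\gamma$ positive definite on $\mathbb R^d$. Evaluating $\Delta_jq_0$ at $0$ gives $\mu\{|\xi|>\tau\}\lesssim\tau^{-\gamma}$. For $r+s<\gamma$ it follows that $\sum_{|z|>\tau}b_z\lesssim\tau^{r+s-\gamma}$. Theorem 2 then gives
$$\sigma_n(T_{r,s})\lesssim n^{-1-(\gamma-r-s)/d},\qquad 0\le r,s<\theta .$$
So neither the change of decay law nor the logarithm in Theorem 1 occurs for these stationary kernels.

## 6. Proof of Theorem 3

The centered Gaussian vectors $X(1)$ and $E_\tau X(1)$ have covariances
$$K=\int_0^1e^{-t\Lambda}Qe^{-t\Lambda}dt\qquad\text{and}\qquad E_\tau KE_\tau .$$
For independent centered Gaussian vectors $Y_0,Y_1$ with covariances $K_0,K_1$, put $Y_t=\sqrt t\,Y_1+\sqrt{1-t}\,Y_0$. Gaussian integration by parts gives
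$$\frac d{dt}\mathbb E\varphi(Y_t)=\tfrac12\,\mathbb E\operatorname{tr}\big[(K_1-K_0)\varphi''(Y_t)\big].$$
The weak error is thus at most $\frac12\|K_1-K_0\|_{S_1}$, with equality for $\varphi(x)=\frac12\langle\operatorname{sgn}(K_1-K_0)x,x\rangle$. Hence $\mathcal W(\tau)=\frac12\|K-E_\tau KE_\tau\|_{S_1}$. Since
$$K-E_\tau KE_\tau=(I-E_\tau)K+E_\tau K(I-E_\tau),$$
we obtain
$$\tfrac12\|(I-E_\tau)K\|_{S_1}\le\mathcal W(\tau)\le\|(I-E_\tau)K\|_{S_1}.\tag{16}$$

For $\beta=\gamma$ and $\delta=0$,
$$\alpha(r,0)=1+\frac{\gamma-r}d-\Big(\frac r\gamma-\frac12\Big)_+ .$$
This is strictly decreasing in $r$ and equals $1$ at $r=r_*$, which proves (1).

For $0\le r<r_*$, Theorem 1 gives $T_{r,0}\in S_1$. By (16),
$$\mathcal W(\tau)\le\int_0^1e^{-t\tau^2}\tau^{-r}\|T_{r,0}\|_{S_1}\,dt\le\tau^{-2-r}\|T_{r,0}\|_{S_1}.$$

Conversely, let $q=q_*$ and suppose that $\mathcal W(\tau)=O(\tau^{-2-r'})$ for some $r'>r_*$. Choose $r$ with $r_*<r<\min(r',\gamma)$. Dyadic summation of (16) gives $\Lambda^{1+r/2}K\in S_1$. Apply the three-lines theorem, in the trace norm, to
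$$\zeta\mapsto E_\tau\Lambda^{1+r/2-\zeta}K\Lambda^\zeta E_\tau,\qquad0\le\operatorname{Re}\zeta\le1+r/2 .$$
As $K$ is self-adjoint, the norm on both boundary lines is at most $\|\Lambda^{1+r/2}K\|_{S_1}$. Taking $\zeta=1$ and letting $\tau\to\infty$ shows that $\Lambda^{r/2}K\Lambda\in S_1$.

In the basis $(e_i)$ we have the identity
$$Q=\Lambda K+K\Lambda+e^{-\Lambda}Qe^{-\Lambda}.$$
Multiplying by $\Lambda^{r/2}$ gives $T_{r,0}(q_*)\in S_1$. This contradicts Theorem 1(ii), because $\alpha(r,0)<1$. ∎

The same contradiction holds for the kernel of §4.4. For example, for Lipschitz covariance kernels on an interval, satisfying (BC) in the Dirichlet case, the supremum of the guaranteed weak orders is exactly $11/4$.
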